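\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\TMCP}{\mathsf{TMCP}}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Timelike Ricci curvature bounds and the null sets of the reference measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Synthetic timelike Ricci curvature bounds are conditions on a time separation function together with a reference measure. We ask to what extent the first determines the second.

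We begin with manifolds. For a merely continuous, strongly causal Lorentzian metric, every fully supported Radon measure with the timelike measure contraction property $\TMCP$ is equivalent to the volume measure. Geodesics are allowed to branch. If the metric is smooth and $\TMCP$ holds in both time directions, then the density is locally Lipschitz, and it is constant when the synthetic dimension is that of the manifold.

We then turn to abstract spacetimes. If timelike geodesics do not branch, every measure that contracts towards the future is equivalent to every measure that contracts towards the past, away from the chronological boundary. In particular, the time separation determines there the null sets of a $\TCD(K,N)$ measure.

Two examples complete the picture. The first is a branching spacetime with uncountably many mutually singular measures, each satisfying $\TMCP(0,2)$ in both time directions. The second is a non-branching $\TMCP(0,3)$ spacetime on which no fully supported measure contracts towards the past.
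\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on the Ricci curvature in timelike directions are among the basic hypotheses of general relativity. They express the attractive nature of gravity and lead to Hawking's singularity theorem. Their classical formulation needs two derivatives of the metric, which many spacetimes of interest do not have.

In positive signature this difficulty was overcome by Lott--Villani \cite{LV} and Sturm \cite{Sturm}, who described lower Ricci bounds through optimal transport. A weaker condition, the measure contraction property of Ohta \cite{Ohta} and Sturm, only involves transport to a single point. McCann \cite{McCann} and Mondino--Suhr \cite{MoSu} found the corresponding description of timelike Ricci bounds on smooth spacetimes. Cavalletti--Mondino \cite{CM24} then defined the timelike curvature-dimension condition $\TCD(K,N)$ and the timelike measure contraction property $\TMCP(K,N)$ on the Lorentzian spaces of Kunzinger--S\"ammann \cite{KS}. See \cite{Braun,BBC} for variants and developments, and \cite{BS} for Lipschitz metrics.

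In all these theories the reference measure $\mm$ is an additional datum, given along with the time separation $\tau$. The purpose of this paper is to find out how freely it can be chosen. Contraction can be directed to the future or to the past, and we write $\TMCP^+$ and $\TMCP^-$ for the two conditions. The first is the one usually called $\TMCP$, while $\TCD$ implies both.

The problem is already present when $\tau$ comes from a Lorentzian metric $g$.
\begin{itemize}
\item Must a $\TMCP^+$ measure have the same null sets as $\vol_g$, even when $g$ is too rough to have a geodesic equation?
\item If $g$ is smooth, how regular is the density?
\end{itemize}
Our first two results answer these questions. Throughout the paper, reference measures are positive Radon measures with full support. Two measures are \emph{equivalent} if they have the same null sets.

\begin{theorem}\label{T:cont}
Let $g$ be a continuous, time-oriented, strongly causal Lorentzian metric on a smooth manifold $M$ of dimension $n\ge 2$. If $\mm$ satisfies $\TMCP^+(K,N)$ for some $K\in\R$ and $N<\infty$, then $\mm$ is equivalent to $\vol_g$.
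\end{theorem}

Nothing is assumed here about branching of geodesics or about the curvature of $g$. For smooth metrics, the much weaker \emph{non-degeneracy} condition of Definition \ref{D:qual} is enough, and $\TMCP$ gives more.

\begin{theorem}\label{T:smooth}
Let $(M,g)$ be a smooth, connected, strongly causal spacetime of dimension $n$, and let $\mm$ be future non-degenerate. Then $\mm=h\vol_g$ with $h>0$ almost everywhere. Moreover:
\begin{itemize}
\item if $\mm$ satisfies $\TMCP^+(K,N)$, then $h\in BV_{loc}(M)$;
\item if $\mm$ satisfies $\TMCP^+(K,N)$ and $\TMCP^-(K,N)$, then $\log h$ is locally Lipschitz;
\item if in addition $N=n$, then $h$ is constant.
\end{itemize}
\end{theorem}

On an abstract spacetime there is no volume measure to compare with, and the questions take a different form.
\begin{itemize}
\item If two measures satisfy timelike Ricci bounds for the same $\tau$, are they equivalent?
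\item If some measure contracts towards the future, is there one that contracts towards the past?
\end{itemize}

In positive signature the first of these questions is well studied. Cheeger--Colding \cite{CC} answered it for limit measures on Ricci limit spaces. Cavalletti--Mondino \cite{CM16} proved that a non-degenerate measure on $\R^d$ is absolutely continuous on its convex support. They also compared two essentially non-branching measures with the measure contraction property, assuming the existence of certain inversion plans. Kell \cite{Kell} removed that assumption. For the regularity of the density on Riemannian manifolds see Han \cite{Han}. We know of no earlier Lorentzian counterpart of these results.

Kell's argument contracts from both ends of a geodesic, which a Lorentzian $\TMCP$ measure need not allow. It turns out that the two directions can be supplied by two different measures. In the next statement, \emph{future contracting} and \emph{past contracting} are qualitative forms of $\TMCP^\pm$, see Definition \ref{D:qual}. We denote by $X^\circ$ the set of points whose chronological past and future are both non-empty.

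\begin{theorem}\label{T:main}
Let $X$ be a timelike non-branching spacetime in the sense of Section \ref{S:setting}. If $\mm^+$ is future contracting and $\mm^-$ is past contracting, then $\mm^+$ and $\mm^-$ are equivalent on $X^\circ$.
\end{theorem}

The following consequence is immediate.

\begin{corollary}
Suppose that a timelike non-branching spacetime carries a measure $\mm$ satisfying both $\TMCP^+(K,N)$ and $\TMCP^-(K,N)$, for instance a $\TCD(K,N)$ measure. Then every measure satisfying $\TMCP^+(K',N')$ or $\TMCP^-(K',N')$, for any $K'\in\R$ and $N'<\infty$, is equivalent to $\mm$ on $X^\circ$.
\end{corollary}

Our last result shows that the non-branching hypothesis cannot simply be dropped. It also gives a negative answer to the second question.

\begin{theorem}\label{T:examples}
The following hold.
\begin{enumerate}
\item There is a spacetime with $X^\circ=X$ carrying uncountably many mutually singular measures, each satisfying $\TMCP^+(0,2)$ and $\TMCP^-(0,2)$.
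\item There is a timelike non-branching spacetime which carries a $\TMCP^+(0,3)$ measure but no past contracting measure.
\end{enumerate}
\end{theorem}

Section \ref{S:smooth} treats smooth spacetimes. There we obtain absolute continuity by integrating over the centre of the contraction, as is done in \cite{CM16} for $\R^d$.

Sections \ref{S:general} and \ref{S:comparison} prove Theorem \ref{T:main}. The approximation by finitely many targets and the proof of almost everywhere uniqueness follow Cavalletti--Huesmann \cite{CH}; see \cite{CM24} for Lorentzian versions. The idea of transporting one reference measure to the other is Kell's. Our evolution estimate, Proposition \ref{P:evolution}, needs no hypothesis on branching, so uniqueness is required for only one of the two measures.

Section \ref{S:cont} proves Theorem \ref{T:cont}, for which neither an exponential map nor uniqueness of geodesics is available. Instead, contractions towards $n$ different centres give approximate equations for all the derivatives of $\mm$. We exploit them by the singular integral argument of De Philippis--Rindler \cite{DR}, whose theorem has been used to prove absolute continuity in positive signature, for example in \cite{DMR}. We obtain an estimate at \emph{every} point, and this is what gives equivalence rather than absolute continuity alone. The examples are in Section \ref{S:examples}.

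We close with two questions that are not settled here.
\begin{itemize}
\item Are two future contracting measures on a non-branching spacetime equivalent on $X^\circ$ when no past contracting measure exists?
\item The spacetime of Theorem \ref{T:examples}(1) is not regular in the sense of Definition \ref{D:nb}. Is there a regular example?
\end{itemize}

\section{Setting}\label{S:setting}

Let $X$ be a proper metric space with a partial order $\le$ and a function $\tau:X\times X\to[0,\infty)$. We write $x\ll y$ if $\tau(x,y)>0$, and $A\ll B$ if this holds for all $x\in A$ and $y\in B$. The symbol $\ll$ is never used for measures. A \emph{timelike geodesic} is a continuous curve $\gamma:[0,1]\to X$ with
\[
\tau(\gamma_s,\gamma_t)=(t-s)\,\tau(\gamma_0,\gamma_1)>0\qquad\text{for } s<t,
\]
and $\ee_t(\gamma):=\gamma_t$. We call $X$ a \emph{spacetime} if:
\begin{itemize}
\item the order is closed, and $J(A,B):=\{z: x\le z\le y\text{ for some }x\in A,\ y\in B\}$ is compact whenever $A$ and $B$ are;
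\item $\tau$ is continuous, $\tau(x,y)=0$ unless $x\le y$, and $\tau(x,y)\ge\tau(x,z)+\tau(z,y)$ whenever $x\le z\le y$;
\item any two points $x\ll y$ are joined by a timelike geodesic.
\end{itemize}
This is the usual globally hyperbolic, geodesic framework. In Sections \ref{S:smooth} and \ref{S:cont} we work instead with the time separation of a Lorentzian metric, defined through Lipschitz causal curves. The definitions below make sense there too. They will be used only in small neighbourhoods, where $\tau$ is finite.

For $x\ll y$ and $t\in(0,1)$, the set of intermediate points is
\[
Z_t(x,y):=\{z:\ \tau(x,z)=t\,\tau(x,y),\ \ \tau(z,y)=(1-t)\,\tau(x,y)\}.
\]
For a set $\Gamma$ of chronologically related pairs we put $Z_t(\Gamma):=\bigcup_{(x,y)\in\Gamma}Z_t(x,y)$. This set is compact if $\Gamma$ is. Let $z\in Z_t(x,y)$, and run a timelike geodesic from $x$ to $z$ on $[0,t]$ and one from $z$ to $y$ on $[t,1]$. By the reverse triangle inequality, the result is a timelike geodesic.

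\subsection{The non-branching property}

\begin{definition}\label{D:nb}
A spacetime is \emph{timelike non-branching} if two timelike geodesics that agree on $[0,s]$ or on $[s,1]$, for some $s\in(0,1)$, are equal. It is \emph{regular} if, whenever $x\le z\le y$ and $x\ll y$,
\[
\tau(z,y)=\tau(x,y)\ \Longrightarrow\ z=x,\qquad \tau(x,z)=\tau(x,y)\ \Longrightarrow\ z=y .
\]
\end{definition}

\begin{lemma}\label{L:regular}
A timelike non-branching spacetime is regular. In a regular spacetime, if $A\ll B$ are compact and $\mm$ is a Radon measure, then
\begin{equation}\label{E:ends}
\lim_{t\to0}\mm\big(Z_t(A\times B)\setminus A\big)=0,\qquad \lim_{t\to1}\mm\big(Z_t(A\times B)\setminus B\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\le z\le y$ with $\tau(z,y)=\tau(x,y)=L>0$, and let $\gamma$ be a timelike geodesic from $z$ to $y$. Then
\[
L/2=\tau(z,\gamma_{1/2})\le\tau(x,\gamma_{1/2})\le L-\tau(\gamma_{1/2},y)=L/2,
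\]
so $\gamma_{1/2}\in Z_{1/2}(x,y)$. Hence some timelike geodesic from $x$ to $y$ agrees with $\gamma$ on $[1/2,1]$, and non-branching gives $x=z$. The other implication is symmetric.

Now let $X$ be regular, and take $z_k\in Z_{t_k}(x_k,y_k)$ with $(x_k,y_k)\in A\times B$ and $t_k\to0$. A subsequence converges to a triple $x\le z\le y$ with $\tau(z,y)=\tau(x,y)$, so $z=x\in A$. Thus $Z_t(A\times B)$ lies in any given neighbourhood of $A$ for small $t$. This proves the first limit, and the second is symmetric.
\end{proof}

\subsection{Contraction properties}

We write $\mm_A:=\mm(A)^{-1}\mm\llcorner A$. The entropy is $\Ent(\mu|\mm):=\int\rho\log\rho\,d\mm$ if $\mu=\rho\,\mm$, and $+\infty$ if $\mu$ has no density. Curvature conditions become weaker as $K$ decreases, so we always take $K\le0$. With $\kappa:=\sqrt{-K/N}$, set
\[
\sigma^{(s)}(\theta):=\frac{\sinh(s\kappa\theta)}{\sinh(\kappa\theta)},
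\]
understood as $s$ when $\kappa\theta=0$. This is non-increasing in $\theta$.

\begin{definition}\label{D:TMCP}
The measure $\mm$ satisfies $\TMCP^+(K,N)$ if the following holds for every point $o$ and every compact $A\ll\{o\}$ with $\mm(A)>0$. There is a probability measure $\Pi$ on the timelike geodesics ending at $o$ such that $(\ee_0)_\sharp\Pi=\mm_A$ and
\begin{equation}\label{E:TMCP}
\Ent\big((\ee_t)_\sharp\Pi\,|\,\mm\big)\le-\log\mm(A)-N\log\sigma^{(1-t)}(\Theta),\qquad t\in[0,1),
\end{equation}
where $\Theta:=\sup_A\tau(\cdot,o)$. It satisfies $\TMCP^-(K,N)$ if the same holds after reversing the time orientation.
\end{definition}

This is the entropic condition of \cite{CM24}, tested only on uniform distributions and with the $L^2$-norm of $\tau(\cdot,o)$ replaced by its supremum. Both changes make it weaker. By Jensen's inequality, \eqref{E:TMCP} implies
\begin{equation}\label{E:sets}
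\mm(S)\ge\sigma^{(1-t)}(\Theta)^N\,\mm(A)\qquad\text{whenever $(\ee_t)_\sharp\Pi$ is concentrated on $S$.}
\end{equation}
In particular, $\TMCP^+(K,N)$ implies both of the following future properties.

\begin{definition}\label{D:qual}
The measure $\mm$ is \emph{future contracting} if for all compact $A\ll B$ there is $f:(0,1)\to(0,1]$, with $f(t)\to1$ as $t\to0$, such that
\[
\mm\big(Z_t(A'\times\{o\})\big)\ge f(t)\,\mm(A')
\]
for all compact $A'\subset A$, all $o\in B$ and all $t\in(0,1)$. It is \emph{past contracting} if the same holds after reversing the time orientation.

It is \emph{future non-degenerate} if $\mm(Z_{1/2}(A\times\{o\}))>0$ for every compact $A\ll\{o\}$ with $\mm(A)>0$.
\end{definition}

These notions are modelled on the qualitative conditions of \cite{CH,CM16}.

\begin{remark}\label{R:maps}
Our examples satisfy more than Definition \ref{D:TMCP}. For each $o$ they admit a continuous choice of timelike geodesics $t\mapsto T_t(x)$ from the points $x\ll o$ to $o$. For $t<1$ the map $T_t$ is injective, and
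\begin{equation}\label{E:maps}
\mm(T_t(E))\ge(1-t)^N\mm(E)\qquad\text{for all Borel } E\ll\{o\}.
\end{equation}
Let $\mu=\rho\,\mm$ be any probability measure concentrated on the chronological past of $o$. Then $(T_t)_\sharp\mu$ has density at most $(1-t)^{-N}\rho\circ T_t^{-1}$, so its entropy is at most $\Ent(\mu|\mm)-N\log(1-t)$. Hence $\TMCP(0,N)$ holds also in the unrestricted sense of \cite{CM24}.
\end{remark}

\section{Non-degenerate measures on smooth spacetimes}\label{S:smooth}

In this section $(M,g)$ is smooth and strongly causal. Every point has a causally convex neighbourhood $O$ contained in a convex normal one. For $x,o\in O$ put $V_o(x):=\exp_x^{-1}(o)$. Then $x\ll o$ if and only if $V_o(x)$ is future timelike. In that case $Z_t(x,o)$ is the single point $\exp_x(tV_o(x))$; see \cite[Chapters 5 and 14]{ONeill}.

\begin{proposition}\label{P:nondeg}
A future non-degenerate measure is equivalent to $\vol_g$.
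\end{proposition}

\begin{proof}
Let $\Phi(x,o):=\exp_x(V_o(x)/2)$. For fixed $x$ this is a diffeomorphism in the variable $o$. The equation $z=\Phi(x,o)$ says that $o$ is the image of $x$ under the geodesic symmetry at $z$.

Any point of $O$ lies in an open set $U$ with $U\ll W$ for some non-empty open set $W$, both inside $O$. Let $A\subset U$ be compact with $\vol_g(A)=0$. By Fubini's theorem,
\[
\int_W\mm(\Phi(A,o))\,d\vol_g(o)=\int\vol_g\{o\in W:\ z\in\Phi(A,o)\}\,d\mm(z)=0,
\]
because each set on the right is contained in a smooth image of $A$. Non-degeneracy forces $\mm(A)=0$. So $\mm$ is absolutely continuous.

Conversely, given $z_0\in O$, choose open sets $U\ll W$ in $O$ and a neighbourhood $O'$ of $z_0$ with $O'\subset\Phi(x,W)$ for every $x\in U$. Let $E\subset O'$ be Borel with $\mm(E)=0$. By non-degeneracy and inner regularity, $\{x\in U:\Phi(x,o)\in E\}$ is $\mm$-null for each $o\in W$. Since $\mm(U)>0$, Fubini's theorem gives some $x\in U$ for which $\{o\in W:\Phi(x,o)\in E\}$ is $\vol_g$-null. Hence $\vol_g(E)=0$.
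\end{proof}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
By Proposition \ref{P:nondeg} we can write $\mm=h\vol_g$ with $h>0$ almost everywhere.

\textbf{Step 1.} Assume $\TMCP^+(K,N)$. Fix $o\in O$ and a relatively compact open set $U\ll\{o\}$ in $O$. Put $T_t(x):=\exp_x(tV_o(x))$ and $\Theta:=\sup_U\tau(\cdot,o)$. Applying \eqref{E:sets} to the superlevel sets of a non-negative $\varphi\in C_c^\infty(U)$ gives
\[
\int\varphi\circ T_t^{-1}\,d\mm\ge\sigma^{(1-t)}(\Theta)^N\int\varphi\,d\mm ,
\]
with equality at $t=0$. Differentiating at $t=0$, we obtain
\begin{equation}\label{E:distr}
V_oh\ge-\big(Nk(\Theta)+\dv V_o\big)\,h\qquad\text{in }\mathcal D'(U),
\end{equation}
where $k(\theta):=\kappa\theta\coth(\kappa\theta)=1+O(\theta^2)$.

Given $x_0\in O$, pick a basis $e_1,\dots,e_n$ of short future timelike vectors at $x_0$, and put $V_i^\pm:=V_{\exp_{x_0}(\pm e_i)}$. The fields $V_i^+$ form a frame near $x_0$. By \eqref{E:distr}, each $V_i^+h$ is a Radon measure there. Hence $h\in BV_{loc}$.

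\textbf{Step 2.} Assume also $\TMCP^-(K,N)$. Then $V_i^\pm h\ge-Ch$ near $x_0$ for both signs. Since $V_i^-(x_0)=-V_i^+(x_0)$, there are smooth functions $b_i$, close to $1$ near $x_0$, such that
\[
\sum_iV_i^-+\sum_ib_iV_i^+=0 .
\]
Expand a smooth vector field in the frame $V_i^+$ and add a large multiple of this relation. This writes the field, near $x_0$, as a combination of the $V_i^\pm$ with smooth non-negative coefficients. Doing so for the fields $\pm\partial_j$ gives $-Ch\le\partial_jh\le Ch$. Thus $h\in W^{1,1}_{loc}$, and $\log(h+\ve)$ is Lipschitz near $x_0$, uniformly in $\ve>0$. Letting $\ve\to0$ shows that $\log h$ is locally Lipschitz.

\textbf{Step 3.} Let $N=n$. Since $U$ can be taken arbitrarily small, \eqref{E:distr} yields
\[
d\log h\,(V_o(x))\ge-n\,k(\tau(x,o))-\dv V_o(x)\qquad\text{for a.e. } x\ll o .
\]
For almost every $x$ this holds for a countable dense set of points $o\gg x$ in $O$, and then for all of them by continuity. Take $o=\exp_x(\ve v)$ with $v$ future timelike. In normal coordinates at $o$ the field $V_o$ is minus the radial field, so $\dv V_o(x)=-n+O(\ve^2)$. The right-hand side is therefore $O(\ve^2)$, and $d\log h(v)\ge0$. The same argument applies to past timelike vectors. Hence $d\log h=0$ almost everywhere, and $h$ is constant.
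\end{proof}

\begin{remark}
Both time directions are needed in the last two assertions. On $n$-dimensional Minkowski space, let $h>0$ be any bounded Borel function that is non-decreasing for the causal order, possibly discontinuous. Then $h\Leb^n$ satisfies \eqref{E:maps} with $N=n$.
\end{remark}

\section{General properties of contracting measures}\label{S:general}

Let $X$ be a spacetime. We first extend the contraction estimate from single centres to arbitrary targets. We then deduce an almost everywhere uniqueness property.

For $s>0$ put $c_s(x,y):=\sqrt{s\,\tau(x,y)}$, and let $c:=c_1$. If $x\ll z\ll y$ and $t\in(0,1)$, the reverse triangle inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{E:triangle}
c_t(x,z)+c_{1-t}(z,y)\le c(x,y),\quad\text{with equality if and only if } z\in Z_t(x,y).
\end{equation}

\begin{definition}
Let $A\ll B$ be compact. A \emph{contact set} in $A\times B$ is a set of the form
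\[
\Gamma=\{(x,y)\in A\times B:\ c(x,y)=\varphi(x)+\psi(y)\},
\]
where $\varphi\in C(A)$ and $\psi\in C(B)$ satisfy $c(x,y)\le\varphi(x)+\psi(y)$ on $A\times B$.
\end{definition}

Contact sets are compact. The notion is preserved by time reversal and by restriction to products of compact subsets. We denote by $P_1$ and $P_2$ the projections of $X\times X$ onto its factors.

\begin{lemma}\label{L:cross}
Let $(x_1,y_1)$ and $(x_2,y_2)$ belong to a contact set, and let $z\in Z_t(x_1,y_1)\cap Z_t(x_2,y_2)$. Then $z\in Z_t(x_1,y_2)$ and
\[
\psi(y_1)-c_{1-t}(z,y_1)=\psi(y_2)-c_{1-t}(z,y_2).
\]
\end{lemma}

\begin{proof}
By \eqref{E:triangle},
\begin{align*}
c_t(x_1,z)+c_{1-t}(z,y_2)&\le c(x_1,y_2)\le\varphi(x_1)+\psi(y_2)\\
&=c_t(x_1,z)+c_{1-t}(z,y_1)-\psi(y_1)+\psi(y_2).
\end{align*}
This is one half of the asserted identity, and exchanging the indices gives the other. So equality holds throughout, and $z\in Z_t(x_1,y_2)$.
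\end{proof}

\begin{proposition}[Evolution estimate]\label{P:evolution}
Let $\mm$ be future contracting, let $A\ll B$ be compact, and let $f$ be as in Definition \ref{D:qual}. Every contact set $\Gamma$ in a product of compact subsets of $A$ and $B$ satisfies
\[
\mm(Z_t(\Gamma))\ge f(t)\,\mm(P_1\Gamma),\qquad t\in(0,1).
\]
\end{proposition}

\begin{proof}
Passing to subsets does not affect $f$. We may therefore assume that $\Gamma$ is a contact set in $A\times B$ with $P_1\Gamma=A$, so that $\varphi(x)=\max_B(c(x,\cdot)-\psi)$. Fix $t$.

\textbf{Step 1.} Let $B_k$ be a finite $1/k$-net in $B$. For distinct $y,y'\in B_k$, consider the function $c_{1-t}(\cdot,y)-c_{1-t}(\cdot,y')$ on the compact set $J(A,B)$. At most countably many of its level sets have positive measure. By avoiding countably many hyperplanes, we can choose $\psi_k:B_k\to\R$ with $|\psi_k-\psi|\le1/k$ such that all the sets
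\[
\{z\in J(A,B):\ \psi_k(y)-c_{1-t}(z,y)=\psi_k(y')-c_{1-t}(z,y')\},\qquad y\ne y',
\]
are $\mm$-null.

Let $\varphi_k(x):=\max_{B_k}(c(x,\cdot)-\psi_k)$, and let $\Gamma_k\subset A\times B_k$ be the corresponding contact set. The compact sets $A_y:=\{x:(x,y)\in\Gamma_k\}$ cover $A$. By Lemma \ref{L:cross}, the sets $Z_t(A_y\times\{y\})$ meet pairwise in null sets. Hence
\[
\mm(Z_t(\Gamma_k))=\sum_{y\in B_k}\mm\big(Z_t(A_y\times\{y\})\big)\ge f(t)\,\mm(A).
\]

\textbf{Step 2.} Since $\varphi_k\to\varphi$ uniformly, every limit point of a sequence $(x_k,y_k)\in\Gamma_k$ belongs to $\Gamma$. By compactness of $J(A,B)$ and continuity of $\tau$, every neighbourhood of $Z_t(\Gamma)$ contains $Z_t(\Gamma_k)$ for large $k$. Outer regularity of $\mm$ concludes the proof.
\end{proof}

\subsection{Uniqueness of intermediate points}

For a contact set $\Gamma$ in $A\times B$ and $x\in A$, write $\Gamma(x):=\Gamma\cap(\{x\}\times B)$.

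\begin{definition}
The measure $\mm$ has \emph{unique intermediate points} if, for every contact set $\Gamma$ and every $t\in(0,1)$, the set $Z_t(\Gamma(x))$ is a singleton for $\mm$-a.e.\ $x\in P_1\Gamma$.
\end{definition}

The set $\{(x,z):z\in Z_t(\Gamma(x))\}$ is compact. Consequently the exceptional points $x$ form a $\sigma$-compact set, and on its complement the unique intermediate point depends continuously on $x$.

\begin{proposition}\label{P:unique}
On a timelike non-branching spacetime, every future contracting measure has unique intermediate points.
\end{proposition}

\begin{proof}
Suppose that the property fails for a contact set $\Gamma$ in $A\times B$ and some $t$.

\textbf{Step 1.} The relation $\ll$ is open, and $X$ has a countable base. So we can find a compact $A'\subset A$ with $\mm(A')>0$ and disjoint compact sets $C_1,C_2\subset Z_t(\Gamma)$ with two properties: $A'\ll C_1\cup C_2$, and $Z_t(\Gamma(x))$ meets both $C_1$ and $C_2$ for every $x\in A'$.

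For $z\in Z_t(\Gamma)$, choose $(x',y)\in\Gamma$ with $z\in Z_t(x',y)$ and set
\[
\psi_t(z):=\psi(y)-c_{1-t}(z,y).
\]
By Lemma \ref{L:cross} this does not depend on the choice. The graph of $\psi_t$ is compact, so $\psi_t$ is continuous. For $x\in A'$ and $z\in C_1\cup C_2$, inequality \eqref{E:triangle} gives
\[
c_t(x,z)\le c(x,y)-c_{1-t}(z,y)\le\varphi(x)+\psi_t(z),
\]
and equality holds if $z\in Z_t(\Gamma(x))$. Since $c_t=\sqrt t\,c$, the equality set $\Gamma'$ is a contact set in $A'\times(C_1\cup C_2)$. Both of its parts $\Gamma_i:=\Gamma'\cap(A'\times C_i)$ project onto $A'$.

\textbf{Step 2.} We claim that $Z_s(\Gamma_1)$ and $Z_s(\Gamma_2)$ are disjoint for $s\in(0,1)$. Otherwise there is $w\in Z_s(x_1,z_1)\cap Z_s(x_2,z_2)$ with $(x_i,z_i)\in\Gamma_i$. By Lemma \ref{L:cross}, also $w\in Z_s(x_1,z_2)$. A timelike geodesic from $x_1$ to $w$ can then be continued both to $z_1$ and to $z_2\ne z_1$, which contradicts non-branching.

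Proposition \ref{P:evolution} now gives
\[
\liminf_{s\to0}\mm(Z_s(\Gamma'))\ge2\,\mm(A').
\]
On the other hand, Lemma \ref{L:regular} gives $\limsup_{s\to0}\mm(Z_s(\Gamma'))\le\mm(A')$. This is a contradiction.
\end{proof}

\section{Comparison of two measures}\label{S:comparison}

In view of Lemma \ref{L:regular} and Proposition \ref{P:unique}, Theorem \ref{T:main} is a special case of the following statement, in which geodesics may branch.

\begin{theorem}\label{T:general}
Let $X$ be a regular spacetime. Let $\mm^+$ be future contracting with unique intermediate points, and let $\mm^-$ be past contracting. Then $\mm^+$ and $\mm^-$ are equivalent on $X^\circ$.
\end{theorem}

\begin{proof}
Let $A\ll B$ be compact with $\mm^+(A)>0$ and $\mm^-(B)>0$. We will show that
\begin{equation}\label{E:goal}
\mm^-(A)>0\qquad\text{and}\qquad\mm^+(B)>0 .
\end{equation}
Let $f^\pm$ be the functions of Definition \ref{D:qual} for $\mm^\pm$ and the pair $A,B$.

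\textbf{Step 1.} Put $\mu_0:=\mm^+_A$ and $\mu_1:=\mm^-_B$. Kantorovich duality for a continuous cost on compact spaces \cite[Chapter 5]{Villani} provides a coupling $\pi$ of $\mu_0$ and $\mu_1$ that is concentrated on a contact set $\Gamma$ in $A\times B$. Fix $t\in(0,1)$. For $x$ in a Borel set $A_0$ of full $\mu_0$-measure we have $Z_t(\Gamma(x))=\{T(x)\}$, with $T$ continuous on $A_0$. We claim that the probability measure $\mu_t:=T_\sharp\mu_0$ satisfies
\begin{equation}\label{E:two}
\mu_t\le\frac{\mm^+}{f^+(t)\,\mm^+(A)},\qquad\mu_t\le\frac{\mm^-}{f^-(1-t)\,\mm^-(B)} .
\end{equation}

Let $S$ be Borel, let $A'\subset T^{-1}(S)$ be compact, and set $\Gamma':=\Gamma\cap(A'\times B)$. Then $Z_t(\Gamma')=T(A')\subset S$ and $P_1\Gamma'=A'$. Moreover
\[
\mu_1(P_2\Gamma')\ge\pi(\Gamma')=\mu_0(A').
\]
Proposition \ref{P:evolution} and its time reversal give
\begin{align*}
\mm^+(S)&\ge f^+(t)\,\mm^+(A')=f^+(t)\,\mm^+(A)\,\mu_0(A'),\\
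\mm^-(S)&\ge f^-(1-t)\,\mm^-(P_2\Gamma')\ge f^-(1-t)\,\mm^-(B)\,\mu_0(A').
\end{align*}
Taking the supremum over $A'$ proves \eqref{E:two}.

\textbf{Step 2.} Suppose that $\mm^-(A)=0$. The second bound in \eqref{E:two} gives $\mu_t(A)=0$. The first bound then yields
\[
f^+(t)\,\mm^+(A)\le\mm^+\big(Z_t(A\times B)\setminus A\big)\qquad\text{for all } t\in(0,1).
\]
As $t\to0$, this contradicts \eqref{E:ends}. If $\mm^+(B)=0$, we exchange the roles of the two bounds and let $t\to1$. This proves \eqref{E:goal}.

\textbf{Step 3.} Let $E\subset X^\circ$ be compact with $\mm^+(E)>0$. Choose $x$ in the support of $\mm^+\llcorner E$ and a point $y\gg x$. Let $A$ be the intersection of $E$ with a small closed ball about $x$, and let $B$ be a small closed ball about $y$. Then $A\ll B$ and $\mm^+(A)>0$. Also $\mm^-(B)>0$, because $\mm^-$ has full support. By \eqref{E:goal}, $\mm^-(E)>0$. Using a point in the past instead, we see that $\mm^-(E)>0$ implies $\mm^+(E)>0$. Inner regularity concludes the proof.
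\end{proof}

\section{Spacetimes with a continuous metric}\label{S:cont}

We now prove Theorem \ref{T:cont}. Short timelike geodesics are almost straight, so a contraction towards a comparatively distant centre acts on a small ball almost as a translation. By \eqref{E:TMCP}, it almost preserves the measure. We will see that $n$ such approximate invariances prevent $\mm$ from concentrating.

We work in a fixed chart. Here $|\cdot|$ is the Euclidean norm, $B_r(x)$ is the closed Euclidean ball, and $\|\cdot\|$ is the total variation of a measure. We fix a point, translate it to the origin, and write $B_r:=B_r(0)$ and $g_0:=g(0)$.

\subsection{Short geodesics}

\begin{lemma}\label{L:straight}
Let $W$ be a compact set of future $g_0$-timelike vectors, and let $\delta>0$. There is $r_0>0$ with the following property. Suppose that $x,y\in B_{r_0}$ and $y-x=rw$ with $r>0$ and $w\in W$. Then $0<\tau(x,y)\le C(W,g_0)\,r$. Moreover, for every timelike geodesic $\gamma$ from $x$ to $y$, the curve $t\mapsto\gamma_t-trw$ has total variation at most $\delta r$.
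\end{lemma}

\begin{proof}
The constants $C,c>0$ in this proof depend only on $W$ and $g_0$. For small $\ve>0$ consider the quadratic forms
\[
q_{\pm}(v):=-g_0(v,v)\pm\ve|v|^2 .
\]
Let $\mathcal C$ be the future half of the cone $\{q_+\ge0\}$. It is convex, and $\sqrt{q_+}$ is concave and $1$-homogeneous on it. By continuity and strong causality, the origin has a causally convex neighbourhood $O$ on which $q_-\le-g\le q_+$ and all future causal vectors lie in $\mathcal C$. Integrating along causal curves gives
\begin{equation}\label{E:upper}
z'-z\in\mathcal C,\qquad\tau(z,z')^2\le q_+(z'-z)\qquad\text{for } z\le z'\text{ in } O .
\end{equation}
Choose $B_{r_0}\subset O$. The straight segment from $x$ to $y$ shows that $\tau(x,y)^2\ge r^2q_-(w)>0$. This proves the first assertion.

The curve $\gamma$ stays in $O$. Take a partition $(t_j)$ of $[0,1]$, and put
\[
\ell_j:=t_{j+1}-t_j,\qquad v_j:=\frac{\gamma_{t_{j+1}}-\gamma_{t_j}}{r\ell_j}.
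\]
By \eqref{E:upper}, we have $v_j\in\mathcal C$ and $q_+(v_j)\ge\tau(x,y)^2/r^2\ge q_-(w)$. Write $v_j=a_jw+u_j$ with $g_0(u_j,w)=0$. For small $\ve$, the functional $-g_0(w,\cdot)$ is non-negative on $\mathcal C$, so $a_j\ge0$. With $\omega:=-g_0(w,w)\ge c$, the inequality $q_+(v_j)\ge q_-(w)$ implies
\[
(\omega+C\ve)\,a_j^2-(c-C\ve)\,|u_j|^2\ge\omega-C\ve .
\]
After adjusting the constants, this becomes
\[
(1+C\ve)\,a_j\ge\sqrt{1+c|u_j|^2}.
\]

Now $\sum_j\ell_jv_j=w$, so $\sum_j\ell_ja_j=1$. Jensen's inequality gives $\sum_j\ell_j|u_j|\le C\sqrt\ve$. Since $a_j\ge1-C\ve$, we also get $\sum_j\ell_j|a_j-1|\le2C\ve$. Hence $\sum_j\ell_j|v_j-w|\le C\sqrt\ve$ for every partition. It remains to choose $\ve$ small.
\end{proof}

\subsection{Non-concentration}

The next lemma is a quantitative form of the argument of \cite{DR}, which is in turn related to Allard's strong constancy lemma \cite{Allard}. For other quantitative versions see \cite{BW}. We include the proof of the form we need.

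\begin{lemma}\label{L:DR}
Let $q:=1+\frac1{2n}$ and $0<\delta<1/2$. Let $\nu$ be a probability measure, $V$ a matrix-valued measure and $R$ a vector-valued measure on $\R^n$, all supported in $B_2$. Assume that
\[
\nabla\nu=\dv V+R,\qquad\|V\|\le\delta,\qquad\|R\|\le\delta^{-2}.
\]
Then every Borel set $S$ satisfies
\[
\nu(S)\le C_n\,\delta^{-2}\Leb^n(S)^{1-1/q}+C_n\,\delta\log(1/\delta).
\]
\end{lemma}

\begin{proof}
By outer regularity we may take $S$ open. The estimate for open sets passes to weak limits, so by mollification we may assume that $\nu,V,R$ are smooth and supported in $B_3$. Let $G$ be the fundamental solution of the Laplacian. Then $\nu=a+b$, where
\[
a:=\sum_j\partial_jG*R_j,\qquad b:=\sum_{j,k}\partial_j\partial_k(G*V_{jk}).
\]
Since $q<n/(n-1)$, we have $\|a\|_{L^q(B_4)}\le C\delta^{-2}$. The Calder\'on--Zygmund weak type inequality \cite[Chapter II]{Stein} gives $\Leb^n\{|b|>s\}\le C\delta/s$. As $\nu\ge0$, the negative part of $b$ satisfies $b^-\le|a|$. Therefore
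\[
\Leb^n\big(B_4\cap\{b^->s\}\big)\le C\min\{1,\ \delta/s,\ \delta^{-2q}s^{-q}\}.
\]
Put $\Lambda:=\delta^{-(2q+1)/(q-1)}$, and integrate these three bounds over $(0,\delta)$, $(\delta,\Lambda)$ and $(\Lambda,\infty)$ respectively. We find
\[
\int_{B_4}b^-\le C\delta\log(1/\delta).
\]

Let $0\le\chi\le1$ be a fixed smooth function, equal to $1$ on $B_3$ and supported in $B_4$. The second derivatives of $G*\chi$ are bounded, so $|\int\chi b|\le C\delta$. Hence $\int_{B_3}b^+\le C\delta\log(1/\delta)$. The lemma follows from $\nu\le|a|+b^+$ and H\"older's inequality.
\end{proof}

\begin{proposition}\label{P:nonconc}
Let $\mm$ satisfy $\TMCP^+(K,N)$. There are $\beta>0$ and arbitrarily small radii $\rho$ such that, for every Borel set $S\subset B_\rho$,
\[
\Leb^n(S)\le\beta\rho^n\quad\Longrightarrow\quad\mm(S)\le\tfrac12\,\mm(B_\rho).
\]
\end{proposition}

\begin{proof}
Fix a basis $e_1,\dots,e_n$ of future $g_0$-timelike vectors with $|e_i|=1$. Choose $b\in(0,1/2)$ such that the balls $B_b(e_i)$ and $B_b(e_1/2)$ consist of future timelike vectors. Let $W$ be the union of these balls. The constants $C$ below depend only on these choices, on $n$ and on $N$.

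\textbf{Step 1.} We first bound $\mm(B_\rho)$ from below. Put $D_r:=B_{br}(-re_1)$, and contract $D_r$ towards $o:=-re_1/2$. For $x\in D_r$ we have $o-x\in rB_b(e_1/2)$, so $|o-x|\le r$. Apply Lemma \ref{L:straight} with $\delta=b/4$. For small $r$, every timelike geodesic from $D_r$ to $o$ lies within distance $br/2$ of $o$ at time $1-b/4$. That is, it lies in $D_{r/2}$. By \eqref{E:sets},
\[
\mm(D_{r/2})\ge(b/8)^N\,\mm(D_r)\qquad\text{for all small } r .
\]
Since $\mm(D_r)>0$ and $D_r\subset B_{2r}$, iteration gives
\[
\liminf_{\rho\to0}\rho^{-D}\mm(B_\rho)>0,\qquad D:=N\log_2(8/b).
\]
It follows that for each $\lambda\in(0,b)$ there are arbitrarily small $\rho$ with
\begin{equation}\label{E:thin}
\mm(B_{(1+\lambda)\rho})\le(1+\lambda)^{D+1}\,\mm(B_\rho).
\end{equation}
Indeed, otherwise we would have $\mm(B_\rho)=O(\rho^{D+1})$.

\textbf{Step 2.} Fix $\lambda\in(0,b)$, to be chosen later. Let $\rho$ satisfy \eqref{E:thin}, and put
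\[
\mu:=\mm_{B_\rho},\qquad B':=B_{(1+\lambda)\rho},\qquad r:=\rho/\lambda,\qquad s:=\lambda^2/3 .
\]
For $x\in B_\rho$ we have $re_i-x=rw$ with $|w-e_i|\le\lambda$. We take $\rho$ so small that Lemma \ref{L:straight} applies to these pairs with $\delta=\lambda s$. Let $\Pi^i$ be the plan of Definition \ref{D:TMCP} for $A=B_\rho$ and $o=re_i$, and let $\mu^i_t:=(\ee_t)_\sharp\Pi^i$. For $\Pi^i$-a.e.\ $\gamma$,
\begin{equation}\label{E:var}
t\mapsto\gamma_t-tre_i\ \text{ has total variation at most } 2\lambda sr\ \text{ on } [0,s].
\end{equation}
In particular $|\gamma_t-\gamma_0|\le3sr=\lambda\rho$ for $t\le s$, so $\mu_t^i$ is concentrated on $B'$. For small $\rho$ we also have $\sigma^{(1-t)}(\Theta)\ge1-2t$. By \eqref{E:TMCP} and \eqref{E:thin},
\[
\Ent(\mu_t^i\,|\,\mm_{B'})\le\log\frac{\mm(B')}{\mm(B_\rho)}-N\log(1-2t)\le C\lambda,\qquad 0\le t\le s .
\]
Pinsker's inequality, applied at times $t$ and $0$, now gives
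\begin{equation}\label{E:TV}
\|\mu_t^i-\mu\|\le C\sqrt\lambda,\qquad0\le t\le s .
\end{equation}

\textbf{Step 3.} Define vector measures $F_i$, supported in $B'$, by the Stieltjes integrals
\[
\int\varphi\,dF_i:=\frac1{sr}\int\!\!\int_0^s\varphi(\gamma_t)\,d\gamma_t\;d\Pi^i(\gamma),\qquad\varphi\in C_c(\R^n).
\]
By \eqref{E:var} and \eqref{E:TV},
\[
\|F_i-e_i\mu\|\le2\lambda+\frac1s\int_0^s\|\mu_t^i-\mu\|\,dt\le C\sqrt\lambda .
\]
The chain rule for continuous curves of bounded variation gives $\dv F_i=(\mu-\mu_s^i)/(sr)$. Hence $\rho\,\|\dv F_i\|\le C/\sqrt\lambda$. Finally,
\[
\partial_{e_i}\mu=\dv(e_i\mu-F_i)+\dv F_i .
\]

Let $\nu$ be the image of $\mu$ under $x\mapsto x/\rho$. Rescaling these $n$ identities and taking linear combinations, we get
\[
\nabla\nu=\dv V+R,\qquad\|V\|\le C_1\sqrt\lambda,\qquad\|R\|\le C_1/\sqrt\lambda .
\]
All supports lie in $B_2$, and $C_1$ is independent of $\lambda$ and $\rho$. For small $\lambda$, Lemma \ref{L:DR} applies with $\delta=C_1\sqrt\lambda$. Fix $\lambda$ so that the second term in its conclusion is at most $1/4$. Then choose $\beta$ so that the first term is at most $1/4$ whenever $\Leb^n(S)\le\beta$.
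\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cont}]
In a chart, $\vol_g$ is equivalent to $\Leb^n$, and Proposition \ref{P:nonconc} holds about every point.

Suppose that $\Leb^n(E)=0$ and $\mm(E)>0$. By Besicovitch's differentiation theorem, there is a point $x$ with $\mm(E\cap B_\rho(x))/\mm(B_\rho(x))\to1$. This contradicts the proposition at $x$, applied to $S=E\cap B_\rho(x)$.

Suppose that $\mm(E)=0$ and $\Leb^n(E)>0$. Let $x$ be a Lebesgue density point of $E$. The set $S=B_\rho(x)\setminus E$ satisfies $\Leb^n(S)=o(\rho^n)$ and $\mm(S)=\mm(B_\rho(x))>0$. This again contradicts the proposition.
\end{proof}

\section{Examples and applications}\label{S:examples}

The two propositions of this section prove Theorem \ref{T:examples}.

\subsection{Example 1: the taxicab plane}

Let $X=\R^2$, with points $x=(u,y)$. Give it the Minkowski order, $x\le x'$ if and only if $u'-u\ge|y'-y|$, and the time separation
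\[
\tau(x,x'):=\big(u'-u-|y'-y|\big)_+ .
\]
Straight timelike segments are timelike geodesics, so $X$ is a spacetime. Clearly $X^\circ=X$.

\begin{proposition}
Let $\nu$ be any non-atomic Radon measure on $\R$ with full support. Then $\mm:=\Leb^1\otimes\nu$ satisfies $\TMCP^+(0,2)$ and $\TMCP^-(0,2)$.
\end{proposition}

\begin{proof}
Let $F$ be a distribution function of $\nu$. It is an increasing homeomorphism onto an interval and carries $\nu$ to Lebesgue measure. For $x=(u,y)\ll o=(u',y')$, define $T_t(x):=(u_t,y_t)$ by
\[
F(y_t)=(1-t)F(y)+tF(y'),\qquad u_t:=u+t\,\tau(x,o)+|y_t-y| .
\]
The function $t\mapsto y_t$ is monotone, so $t\mapsto T_t(x)$ is a timelike geodesic from $x$ to $o$.

Let $t<1$. The map $y\mapsto y_t$ is injective and multiplies $\nu$-measures by $1-t$. For fixed $y$, the map $u\mapsto u_t$ is affine with slope $1-t$. Hence $T_t$ is injective, and $\mm(T_t(E))=(1-t)^2\mm(E)$ by Fubini's theorem. Remark \ref{R:maps} gives $\TMCP^+(0,2)$. The reflection $u\mapsto-u$ gives $\TMCP^-(0,2)$.
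\end{proof}

The periodic extensions of the Bernoulli measures on $[0,1]$ provide uncountably many mutually singular choices of $\nu$. This proves Theorem \ref{T:examples}(1).

\subsection{Example 2: a one-sided plane wave}

Let $\mathcal K\subset[0,1]$ be the ternary Cantor set. Let $\zeta:\R\to[0,1]$ be the Cantor function, extended by $0$ on the left and by $1$ on the right. For $u<u'$ define
\[
H_{u,u'}(p):=(u'-u)\frac{p^2}2+(u'_+-u_+)\int_0^p\zeta,\qquad L_{u,u'}(\eta):=\sup_{p\in\R}\big(p\eta-H_{u,u'}(p)\big).
\]
Each $H_{u,u'}$ is $C^1$, strictly convex and superlinear, and $H_{u,u''}=H_{u,u'}+H_{u',u''}$. Therefore
\begin{equation}\label{E:subadd}
L_{u,u''}(\eta+\eta')\le L_{u,u'}(\eta)+L_{u',u''}(\eta'),
\end{equation}
with equality exactly when $\eta=H'_{u,u'}(p)$ and $\eta'=H'_{u',u''}(p)$ for the same $p$. Since $0\le\int_0^p\zeta\le|p|$, we also have
\begin{equation}\label{E:Lbounds}
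\big(|\eta|-(u'-u)\big)_+^2\le2(u'-u)\,L_{u,u'}(\eta)\le\eta^2 .
\end{equation}

Let $X=\R^3$, with points $x=(u,v,y)$. Set
\[
S(x,x'):=\begin{cases}v'-v-L_{u,u'}(y'-y)&\text{if } u<u',\\ v'-v&\text{if } u=u'\text{ and } y=y',\\-\infty&\text{otherwise.}\end{cases}
\]
Declare $x\le x'$ when $S(x,x')\ge0$. In that case put $\tau(x,x'):=\sqrt{2(u'-u)S(x,x')}$, and otherwise put $\tau(x,x'):=0$. On $\{u\le0\}$ this is Minkowski space in null coordinates.

\begin{lemma}\label{L:wave}
$X$ is a timelike non-branching spacetime with $X^\circ=X$. If $x\ll x'$, then $Z_t(x,x')$ consists of one point $\gamma_t=(u_t,v_t,y_t)$, determined by
\begin{equation}\label{E:geo}
u_t=(1-t)u+tu',\qquad y_t=y+H'_{u,u_t}(p),\qquad S(x,\gamma_t)=t\,S(x,x'),
\end{equation}
where $p$ is the solution of $H'_{u,u'}(p)=y'-y$.
\end{lemma}

\begin{proof}
By \eqref{E:subadd}, $S(x,x')\ge S(x,z)+S(z,x')$ for $x\le z\le x'$. So $\le$ is a partial order, and the Cauchy--Schwarz inequality gives the reverse triangle inequality.

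By \eqref{E:Lbounds}, the function $Q:=2(u'-u)S$ extends continuously from $\{u<u'\}$ to $\{u\le u'\}$, with value $-(y'-y)^2$ at $u=u'$. The relation $x\le x'$ is then equivalent to
\[
u\le u',\qquad v\le v',\qquad Q\ge0,
\]
so it is closed. Its boundary lies in $\{Q=0\}$, so $\tau$ is continuous. Again by \eqref{E:Lbounds}, $x\le x'$ implies
\[
|y'-y|\le u'-u+\sqrt{2(u'-u)(v'-v)} .
\]
Hence the sets $J(A,B)$ are compact. Clearly $X^\circ=X$.

The equality cases in \eqref{E:subadd} and in the Cauchy--Schwarz inequality give \eqref{E:geo}, and this formula defines a timelike geodesic. Its restriction to any non-trivial interval determines $u'-u$ and $S(x,x')$. It also determines $p$, because each $H'$ is strictly increasing. So the restriction determines the whole curve, and $X$ is timelike non-branching.
\end{proof}

\begin{proposition}
The measure $\Leb^3$ satisfies $\TMCP^+(0,3)$ on $X$. No Radon measure with full support on $X$ is past contracting.
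\end{proposition}

\begin{proof}
\textbf{Step 1.} Fix $o=(u',v',y')$ and $t\in(0,1)$. Let $T_t(x)$ be the point of $Z_t(x,o)$. On $\{u<u'\}$ use the coordinates $(u,y,S)$ with $S:=S(x,o)$; this change of variables preserves $\Leb^3$. In these coordinates,
\[
T_t(u,y,S)=(u_t,\ y_t,\ (1-t)S),
\]
where $y=y'-H'_{u,u'}(p)$ and $y_t=y'-H'_{u_t,u'}(p)$. We have
\[
H'_{u_t,u'}-(1-t)H'_{u,u'}=\big((1-t)u_++tu'_+-(u_t)_+\big)\,\zeta .
\]
The coefficient of $\zeta$ is non-negative by convexity of $u\mapsto u_+$, so this function of $p$ is non-decreasing. Thus, for fixed $u$, the homeomorphism $y\mapsto y_t$ multiplies distances by at least $1-t$. It follows that $T_t$ is injective and, by Fubini's theorem, that $\Leb^3(T_t(E))\ge(1-t)^3\Leb^3(E)$. Remark \ref{R:maps} gives $\TMCP^+(0,3)$.

\textbf{Step 2.} Let $o:=(-1,0,0)$, and consider the compact set
\[
B:=\big\{x:\ \tfrac12\le u\le1,\ \ y\in H'_{-1,u}(\mathcal K),\ \ 1\le S(o,x)\le2\big\}.
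\]
It satisfies $\{o\}\ll B$. For these values of $u$ we have $H'_{-1,u}(p)=(u+1)p+u\zeta(p)$, so $\Leb^1(H'_{-1,u}(\mathcal K))=u$. Hence $\Leb^3(B)>0$. On the other hand, by \eqref{E:geo},
\[
Z_{1/2}(\{o\}\times B)\subset\{x:\ -1<u\le0,\ \ y\in(u+1)\mathcal K\},
\]
which is Lebesgue null.

Suppose that $\mm$ is past contracting with full support. By Step 1, Lemma \ref{L:wave} and Theorem \ref{T:main}, it is equivalent to $\Leb^3$. Then $\mm(B)>0$ and $\mm(Z_{1/2}(\{o\}\times B))=0$. This contradicts Definition \ref{D:qual}.
\end{proof}

\end{document}
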